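\documentclass[a4paper,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\A{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\cuA{\mathcal{A}}
\def\cuB{\mathcal{B}}
\def\HH{\mathrm{H}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Nm}{N}

\begin{document}

\title[Short proofs for quartic del Pezzo surfaces]{Short proofs for quartic del Pezzo surfaces with a Brauer group of order $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Lyczak and Sarapin on del Pezzo surfaces of degree $4$ with a Brauer group of order $4$. Such a surface has a rational point if it has a conic fibration, or if its Brauer group is vertical for the projection away from a plane. We derive both statements from parity arguments in the Picard lattice, over any field of characteristic $0$.

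We also replace the eight cases in their proof of the failure of weak approximation by one character sum, and extend that result to a larger class of surfaces.
\end{abstract}

\maketitle

\section{Introduction}

A single quadric over a number field $K$ has a rational point as soon as it has a point over every completion. This is no longer true for a smooth intersection of two quadrics $X\subseteq\PP^4$, that is, for a \textit{quartic del Pezzo surface}. The failures are expected to be accounted for by the group $\Br X/\Br_0X$, which has order $1$, $2$ or $4$ by work of Swinnerton-Dyer \cite{SD}.

The conditional existence results for rational points of Wittenberg \cite{W} and of V\'arilly-Alvarado and Viray \cite{VAV} use pencils of hyperplane sections for which the Brauer group is \textit{vertical}, meaning that it comes from the function field of the base. V\'arilly-Alvarado and Viray asked whether such a pencil can be found when the Brauer group has order $4$. Lyczak and Sarapin \cite{LS} took up this question and obtained three general theorems. We give simpler proofs of all three. The first two are stated in \cite[Thms.~1.1 and~1.2]{LS} for number fields.

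\begin{thm}\label{thm:conic}
Let $X$ be a quartic del Pezzo surface over a field $k$ of characteristic $0$ with $\#\Br X/\Br_0X=4$. If $X$ has a fibration into conics, then $X(k)\ne\emptyset$.
\end{thm}

The proof in \cite{LS} finds two conjugate intersecting lines by computing the cohomology of nearly $200$ subgroups of a Weyl group. We find the same lines by counting sign changes.

\begin{thm}\label{thm:vertical}
Let $X\subseteq\PP^4$ be a quartic del Pezzo surface over a field $k$ of characteristic $0$ with $\#\Br X/\Br_0X=4$. If $\Br X$ is vertical for the projection $X\dashrightarrow\PP^1$ away from some plane, then $X(k)\neq\emptyset$.
\end{thm}

The argument in \cite[Thm.~3.5]{LS} puts the equations in a normal form and eliminates variables. It concerns the planes proposed in \cite[\S6]{VAV}, which lie in tangent hyperplanes to three singular quadrics. Our argument applies directly to every plane and uses no equations. The intersection form induces a pairing on the Brauer group. This pairing is non-zero when the group has order $4$, but it vanishes on the vertical classes of an anticanonical fibration, because vertical divisors have even self-intersection. In Proposition~\ref{pro:tangent} we also recover \cite[Thm.~3.5]{LS} itself, by multiplying three Gram determinants.

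To a surface with a Brauer group of order $4$ one attaches a quadratic extension $L$ of the base field, see \S\ref{sec:prelim}. The third theorem depends only on its ramification.

\begin{thm}\label{thm:WA}
Let $X$ be a quartic del Pezzo surface over a number field $K$ with $\#\Br X/\Br_0X=4$ and $X(\A_K)\neq\emptyset$. Suppose that $L/K$ ramifies at a finite place not dividing $2$. Then weak approximation fails for $X$, and at most one $\cuA\in\Br X/\Br_0X$ satisfies $X(\A_K)^{\cuA}=\emptyset$.
\end{thm}

This contains \cite[Thms.~5.1 and~5.2]{LS}, which treat a subfamily with $L=\Q(\sqrt p)$ by distinguishing eight cases, see Remark~\ref{rem:subfamily}. We do not revisit the explicit counterexamples to the Hasse principle in \cite[\S6]{LS}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is a field of characteristic $0$ with absolute Galois group $G$. For a $k$-scheme $Y$ we write $\bar Y=Y\times_k\bar k$.

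\subsection*{The Brauer group}

The image of $\Br k$ in $\Br Y$ is denoted by $\Br_0Y$. The Hochschild--Serre spectral sequence gives a map
\begin{equation}\label{eq:HS}
\ker(\Br Y\to\Br\bar Y)\longrightarrow\HH^1(G,\Pic\bar Y),
\end{equation}
functorial in $Y$. For a smooth projective geometrically rational surface it induces an injection $\Br Y/\Br_0Y\hookrightarrow\HH^1(G,\Pic\bar Y)$, see \cite[Cor.~6.7.8]{Poonen}. A class in $\Br Y$ is \textit{vertical} for a dominant map $f\colon Y\dashrightarrow\PP^1$ if it lies in $f^*\Br k(\PP^1)\subseteq\Br k(Y)$.

Over a number field $K$, the adelic points $(P_v)$ with $\sum_v\inv_v\cuA(P_v)=0$ form a closed subset $Y(\A_K)^\cuA$ of $Y(\A_K)$. It contains $Y(K)$ and depends only on $\cuA$ modulo $\Br_0Y$.

\subsection*{Quartic del Pezzo surfaces}

We recall some standard geometry, see \cite{KST} and \cite[\S2]{VAV}. The singular members of the pencil of quadrics through $X$ are parametrised by a reduced subscheme $\mathscr S\subseteq\PP^1$ of degree $5$. For $T\in\mathscr S$ the form $Q_T$ has rank $4$, and we write $\ep_T\in k(T)^\times/k(T)^{\times2}$ for the determinant of its non-degenerate part.

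Let $H=-K_X$ be the hyperplane class in $M=\Pic\bar X$. The two families of planes on each of the five singular quadrics $Q_0,\dots,Q_4$ cut out conics with classes $\frac12H\pm e_i$. These are all the classes of conics on $\bar X$. The vectors $H,e_0,\dots,e_4$ form an orthogonal basis of $M\otimes\Q$, with $H^2=4$ and $e_i^2=-1$. For a suitable choice of the signs of the $e_i$, the sixteen lines have the classes
\[
\tfrac14H+\tfrac12(\pm e_0\pm e_1\pm e_2\pm e_3\pm e_4)
\]
with an even number of minus signs, and they generate $M$. Hence $G$ acts on $\Q^5=\bigoplus\Q e_i$ by signed permutations with an \textit{even} number of sign changes. Moreover, $M\cap\Q^5$ is the lattice $D_5$ of integer vectors with even sum, and the projection of $M$ to $\Q^5$ is $D_5^*=\Z^5+\Z(\frac12,\dots,\frac12)$. If $Q_i=Q_T$ is defined over $k$, then $G$ acts on $e_i$ by the character of $k(\sqrt{\ep_T})/k$.

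The following is known from \cite[Thm.~3.37]{W} and \cite[Thm.~3.4]{VAV}. We include a proof to show that no enumeration of subgroups is needed.

\begin{pro}\label{pro:H1}
The group $\HH^1(G,M)$ has order at most $4$. Equality holds if and only if, after renumbering, $G$ acts on $e_0$, $e_1$ and $e_2$ by the same non-trivial character $\chi$. The non-zero classes are then given by the cocycles $g\mapsto gx-x$ with $x=\frac12(e_i+e_j)$ and $0\le i<j\le2$.
\end{pro}

\begin{proof}
The cocycles are the maps $g\mapsto gx-x$ with $x\in\Q^5$ which take values in $D_5$, and the coboundaries are those with $x\in D_5^*+(\Q^5)^G$. Call an orbit of indices \textit{twisted} if $e_i$ is conjugate to $-e_i$ for $i$ in the orbit. On an untwisted orbit, $x$ agrees with an invariant vector modulo $\Z^5$. On a twisted orbit, invariant vectors vanish, and the coordinates of $x$ lie all in $\Z$ or all in $\frac12+\Z$. So we may take $x=\frac12\sum_{i\in S}e_i$, where $S$ is a union of twisted orbits.

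Let $\chi_S$ be the character of $G$ which records the parity of the number of sign changes on $S$. Then $x$ gives a cocycle precisely when $\chi_S=1$, and a coboundary precisely when $S$ contains none or all of the twisted orbits. So $\HH^1(G,M)$ vanishes if there is no twisted orbit, and it has order $2^{r-d-1}$ if there are $r\geq1$ twisted orbits whose characters span an $\F_2$-space of dimension $d$.

Suppose that $r\geq d+3$. Then some twisted orbit is a singleton. Such an orbit has a non-trivial character, so $d\geq1$ and $r\geq4$. If $r=4$, then $d=1$ and three of the orbits are singletons. If $r=5$, we have five non-trivial characters with product $1$ and $d\le2$. This forces $d=2$, with multiplicities $3,1,1$. In both cases the order is $4$ and $\chi$ exists. Conversely, given $\chi$, the sets $S=\{0,1\},\{0,2\},\{1,2\}$ give three distinct non-zero classes.
\end{proof}

If $\#\Br X/\Br_0X=4$, we may therefore identify this group with $\HH^1(G,M)$. We write $L=k(\sqrt\ep)$ for the field cut out by $\chi$. The forms $Q_0,Q_1,Q_2$ are then defined over $k$ and have the same invariant $\ep\notin k^{\times2}$. We scale them so that
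\[
Q_0+Q_1+Q_2=0.
\]

\section{A Brauer group of order $4$}

\subsection{Conic fibrations}

\begin{proof}[Proof of Theorem~\ref{thm:conic}]
We use only that the class of some conic is fixed by $G$. This means that some $e_i$ is fixed, say $e_3$. Since sign changes are even in number, $G$ acts on $e_4$ by $\chi$. So every line $E$ is defined over $L$, and its conjugate $E'$ is obtained by changing four signs. Thus
\[
E\cdot E'=\tfrac14-\tfrac14+4\cdot\tfrac14=1,
\]
and $E\cap E'$ is a rational point.
\end{proof}

\subsection{Vertical classes}

We use a lattice analogue of the Artin--Tate pairing on the Brauer group of a surface over a finite field \cite{Tate}, see also \cite{Milne}.

Let $\Gamma$ be a profinite group, $\sigma\in\Gamma$, and $\Lambda$ a discrete $\Gamma$-module with an invariant symmetric bilinear form $\Lambda\times\Lambda\to\Z$. Given cocycles $a$ and $b$ with values in $\Lambda$, write $a(g)=gx-x$ and $b(g)=gy-y$ in $\Lambda\otimes\Q$, and put
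\[
\langle a,b\rangle_\sigma=a(\sigma)\cdot y=x\cdot b(\sigma^{-1})\in\Q/\Z.
\]
The two expressions show that this is a well-defined bilinear pairing on $\HH^1(\Gamma,\Lambda)$. It is compatible with maps of modules which preserve the form, and with restriction to closed subgroups containing $\sigma$. We have $a(\sigma)^2=-2\,a(\sigma)\cdot x$, so \textit{the pairing is alternating if the form on $\Lambda$ is even}. Through \eqref{eq:HS} we can also pair Brauer classes.

\begin{lem}\label{lem:isotropic}
Let $Y$ be a smooth projective geometrically rational surface. Let $Y\to\PP^1$ be a morphism whose fibres are anticanonical divisors and whose generic fibre $Y_\eta$ is geometrically integral. Then $\langle\cuA,\cuB\rangle_\sigma=0$ for all $\sigma\in G$ and all vertical $\cuA,\cuB\in\Br Y$.
\end{lem}

\begin{proof}
Let $V\subseteq\Pic\bar Y$ be generated by the components of the fibres, so that $\Pic\bar Y/V=\Pic\bar Y_\eta$. We have $\Br\bar k(\PP^1)=0$ by Tsen's theorem, and the Picard group of a field is trivial. By the functoriality of \eqref{eq:HS} for $Y_\eta\to\operatorname{Spec}k(\PP^1)$, vertical classes therefore vanish in $\HH^1(G,\Pic\bar Y_\eta)$. So they come from $\HH^1(G,V)$.

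Now restrict to the closed subgroup $\Gamma$ generated by $\sigma$. For a $\Gamma$-orbit $O\subseteq\PP^1(\bar k)$, let $C_O$ be the free abelian group on the components of the fibres over $O$. Let $R_O$ be its quotient by the full fibres:
\[
0\to\Z[O]\to C_O\to R_O\to0.
\]
The intersection form descends to $R_O$. It is even by adjunction, because $K_Y$ is orthogonal to $C_O$. A principal divisor supported on fibres is a combination of full fibres, so there is a form-preserving map from $V$ to the orthogonal sum $\bigoplus_OR_O$. It thus suffices to show that the alternating pairing on each $\HH^1(\Gamma,R_O)$ is zero.

Since $C_O$ is a permutation module, $\HH^1(\Gamma,C_O)=0$. With $\Gamma_t$ the stabiliser of a point $t\in O$, Shapiro's lemma gives
\[
\HH^1(\Gamma,R_O)\hookrightarrow\HH^2(\Gamma,\Z[O])=\operatorname{Hom}_{\mathrm{cont}}(\Gamma_t,\Q/\Z)\hookrightarrow\Q/\Z,
\]
where the last map exists because $\Gamma_t$ is procyclic. So any two classes lie in a common cyclic subgroup, on which an alternating pairing vanishes.
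\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertical}]
Suppose that $X(k)=\emptyset$, and let $\Pi$ be any plane over $k$. If $\Pi\cap X$ had dimension $1$, its reduced one-dimensional part would be a line, a pair of lines or a smooth conic. Each of these gives a rational point, the last one by the proof of Theorem~\ref{thm:conic}. So $\Pi\cap X$ is finite. If $\Pi$ were the tangent plane at a point $P\in X(\bar k)$, then $\Pi\cap X$ would be a cone with vertex $P$. It would then consist of $P$ alone, and $P$ would be rational.

Hence a general hyperplane through $\Pi$ cuts out a curve which is smooth at the points of $\Pi\cap X$. By Bertini's theorem this connected curve is smooth everywhere. We resolve the pencil by successively blowing up its base points. These all have multiplicity $1$, so the pencil remains anticanonical and we obtain a morphism $Y\to\PP^1$ as in Lemma~\ref{lem:isotropic}. Pulling back to $Y$ preserves intersection numbers, so vertical classes in $\Br X$ pair to zero.

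On the other hand, take $\sigma$ with $\chi(\sigma)=-1$. The Brauer classes given by $\frac12(e_0+e_1)$ and $\frac12(e_0+e_2)$ pair to
\[
-(e_0+e_1)\cdot\tfrac12(e_0+e_2)=\tfrac12.
\]
So they are not both vertical.
\end{proof}

\begin{rema}
Projecting away from the tangent plane at a general rational point gives a conic bundle, for which $\Br X$ is vertical \cite[Prop.~6.1]{VAV}. The parity argument does not apply there, because the components of the singular fibres have self-intersection $-1$.
\end{rema}

\subsection{Tangent hyperplanes}

For the planes considered in \cite[\S6]{VAV} one can locate the rational point directly.

\begin{pro}\label{pro:tangent}
Assume that $\#\Br X/\Br_0X=4$. For $i=0,1,2$ let $P_i$ be a smooth $k$-point of $Q_i$, and let $m_i$ be the line joining it to the vertex. If the three tangent hyperplanes $W_i$ to $Q_i$ at $P_i$ contain a common plane $\Pi$, then the lines $m_i$ meet in a point of $X(k)$.
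\end{pro}

\begin{proof}
We work with the underlying vector spaces and read indices modulo $3$. The restriction of $Q_i$ to $W_i$ has radical $m_i$. It induces on $W_i/m_i$ a binary form of determinant $-\ep$, which is anisotropic.

By dimension there are non-zero vectors $p_i\in m_i\cap\Pi$. Put $a_i=Q_{i+1}(p_i)=-Q_{i+2}(p_i)$. For $i\neq j$ the vectors $p_i$ and $p_j$ are orthogonal for $Q_i$ and for $Q_j$, and hence for the third form. So $Q_0(p_1)Q_0(p_2)=-a_1a_2$ is a Gram determinant on $W_0/m_0$. The same applies to the other indices, and we get
\[
a_1a_2=\ep c_0^2,\qquad a_2a_0=\ep c_1^2,\qquad a_0a_1=\ep c_2^2
\]
with $c_i\in k$. Then $(a_0a_1a_2)^2=\ep^3(c_0c_1c_2)^2$. As $\ep$ is not a square, some $a_i$ is zero, and $p_i$ is a point of $X(k)$. For every $j$ it is an isotropic vector of $Q_j$ in $W_j$, so it lies on $m_j$.
\end{proof}

The variety called $Y^{(X)}$ in \cite{LS} parametrises the triples $(P_0,P_1,P_2)$ as above which lie in a fixed hyperplane avoiding the vertices. By the proposition, each of its rational points is obtained by projecting a single point of $X(k)$ from the three vertices. This recovers \cite[Thm.~3.5]{LS} and the negative answer to \cite[Question~6.3]{VAV}.

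\section{Simultaneous obstructions to the Hasse principle}

Theorem~\ref{thm:WA} will follow from a local statement, which generalises \cite[Prop.~5.3]{LS}.

\begin{pro}\label{pro:local}
Let $k$ be a finite extension of $\Q_p$ with $p$ odd, and let $X/k$ be a quartic del Pezzo surface with $X(k)\ne\emptyset$. Suppose that three singular quadrics $Q_0,Q_1,Q_2$ of the pencil are defined over $k$ and have the same invariant $\ep$, of odd valuation. Then some class in $\Br X$ is non-constant on $X(k)$.
\end{pro}

Scale the forms so that $Q_0+Q_1+Q_2=0$ and fix $P\in X(k)$. Let $\ell_i$ be the differential of $Q_i$ at a vector representing $P$. Projection away from the tangent plane $T_PX$ is the map
\[
f=(\ell_0:\ell_1:\ell_2)\colon X\dashrightarrow\PP^1=\{t_0+t_1+t_2=0\}.
\]
The hyperplane $\ell_i=0$ meets $Q_i$ in two planes conjugate over $k(\sqrt\ep)$. So the divisor of $\ell_i/\ell_j$ on $X$ is a norm from this field, and the quaternion algebra $(\ep,\ell_i/\ell_j)$ lies in $\Br X$.

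We parametrise the pencil by $Q^t=t_1Q_0-t_0Q_1$, so that $Q_i$ lies over the point $T_i$ where $t_i=0$. For each $T\in\mathscr S$ choose a non-zero linear form $\lambda_T(t_0,t_1)$ over $k(T)$ vanishing at $T$, with $\lambda_{T_i}=t_i$ for $i\le2$. The computation with residues in the next lemma is the one used by Creutz and Viray for lines in a pencil of quadrics \cite[\S5]{CV}. For a non-constancy result in their setting, under different hypotheses, see \cite[Prop.~6]{CW}.

\begin{lem}\label{lem:image}
The product $\prod_{T\in\mathscr S}\Nm_{k(T)/k}(\ep_T)$ is a square. Moreover, there is a sign $s$ such that $f(X(k)\setminus T_PX)$ contains every $t\in\PP^1(k)\setminus\mathscr S$ whose Hilbert symbols satisfy
\begin{equation}\label{eq:split}
\prod_{T\in\mathscr S}(\ep_T,\lambda_T(t))_{k(T)}=s.
\end{equation}
\end{lem}

\begin{proof}
The lines on $Q^t$ through $P$ form a conic $C_t$, given by the form which $Q^t$ induces on $P^\perp/P$. This family degenerates simply at the points $T\in\mathscr S$, into two lines defined over $k(T)(\sqrt{\ep_T})$. So the class of the generic conic in $\Br k(\PP^1)$ has residue $\ep_T$ at $T$, and no other residues. By Faddeev's exact sequence \cite[\S6.4]{GS}, the norms of the residues multiply to a square, and the residues determine the class up to $\Br k$. The class is therefore a constant plus $\sum_T\Cor_{k(T)/k}(\ep_T,\lambda_T/t_0)$. Corestriction preserves local invariants, and $t_0$ drops out by the first assertion. So for a suitable $s$, condition \eqref{eq:split} says that $C_t(k)\neq\emptyset$.

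In that case $Q^t$ contains infinitely many $k$-lines through $P$, and at most two of them lie in $T_PX$. Any other one meets $X$ in a second point $P'\in X(k)\setminus T_PX$. This point lies in the tangent hyperplane $t_1\ell_0=t_0\ell_1$ of $Q^t$, so $f(P')=t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:local}]
Let $\F$ be the residue field and $\rho$ its quadratic character, with $\rho(0)=0$. We use primitive integral coordinates on $\PP^1$, scale the $\lambda_T$ to be primitive, and denote reduction by a bar. Put $\psi(a)=(\ep,a)_k$, so that $\psi(a)=\rho(\bar a)$ for units $a$.

The complement of $T_0,T_1,T_2$ in $\mathscr S$ has degree $2$. By Lemma~\ref{lem:image}, the product of the norms of its invariants has odd valuation. So it contains a point $T_3$ such that $\ep_{T_3}$ has odd valuation in $k(T_3)$ and $k(T_3)$ has residue field $\F$. If $T_3$ is rational, there is one more point $T_4$, and $\ep_{T_4}$ has even valuation. Otherwise all conditions on $T_4$ below are to be ignored. We write $\lambda_j=\lambda_{T_j}$, and multiply $\lambda_3$ by a unit to achieve $s=1$.

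Call $t\in\PP^1(k)\setminus\mathscr S$ \textit{good} if it satisfies \eqref{eq:split}. There are good points arbitrarily close to each $T_i$ with $i\leq2$, since $\psi(t_i)$ takes both signs there while the other factors are constant. Also, if $\bar t\ne\bar T_3$ and $\lambda_4(t)$ has even valuation, then
\begin{equation}\label{eq:good}
t\text{ is good}\iff\psi(t_0t_1)=\psi(t_2)\,\rho(\bar\lambda_3(\bar t)).
\end{equation}
The points $\bar T_0,\bar T_1,\bar T_2$ are distinct. We number them so that $\bar T_2\neq\bar T_3$, and so that $\bar T_4\notin\{\bar T_0,\bar T_1\}$ unless $\bar T_4=\bar T_3$. Consider the function
\[
h(z)=\rho(z_0z_1)+\rho(z_2\bar\lambda_3(z)),\qquad z\in\PP^1(\F).
\]
In each term $\rho$ is applied to a product of two independent linear forms. Hence $\sum_zh(z)=0$.

Suppose that $(\ep,\ell_0/\ell_1)$ is constant on $X(k)$. By Lemma~\ref{lem:image} there is a sign $c$ with $\psi(t_0t_1)=c$ for all good $t$. We claim that $c\,h(z)\geq0$ for every $z\neq\bar T_3$.
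\begin{itemize}
\item If $z=\bar T_i$ with $i\le2$, take a good $t$ close to $T_i$. Then $h(z)=\psi(t_0t_1)=c$. This is immediate for $i=2$, and follows from \eqref{eq:good} for $i=0,1$, where $\lambda_4(t)$ is a unit by our numbering.
\item Otherwise, lift $z$ to a point $t$ at which $\lambda_4$ is non-zero of even valuation. If $h(z)\ne0$, then its two terms agree. So $t$ is good by \eqref{eq:good}, and $h(z)=2c$.
\end{itemize}
The first item applies to at least two points, while $|h(\bar T_3)|\leq1$. So $c\sum_zh(z)\geq1$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:WA}]
Let $v\nmid2$ be a finite place which ramifies in $L$, so that $\ep$ has odd valuation at $v$. By Proposition~\ref{pro:H1} the restriction map $\HH^1(K,M)\to\HH^1(K_v,M)$ is bijective. So every class in $\Br X_{K_v}$ comes from $\Br X$ up to a constant. Proposition~\ref{pro:local} now shows that the classes which are constant on $X(K_v)$ form a proper subgroup $B$ of $\Br X/\Br_0X\cong(\Z/2\Z)^2$.

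For $\cuA\notin B$, the sum of the local invariants is a non-constant function on $X(\A_K)$ with values in $\frac12\Z/\Z$. Hence $\emptyset\neq X(\A_K)^\cuA\neq X(\A_K)$. So weak approximation fails, and only a non-zero element of $B$ can obstruct the Hasse principle. There is at most one such element.
\end{proof}

\begin{rema}\label{rem:subfamily}
The subfamily of \cite[\S4]{LS} consists of the surfaces over $\Q$ with a Brauer group of order $4$ and equations
\[
\begin{cases}
y^2-px^2=(A_1u+B_1v)(C_1u+D_1v);\\
z^2-px^2=(A_2u+B_2v)(C_2u+D_2v),
\end{cases}
\]
for an odd prime $p$. Both quadrics are singular, with invariant $p$. They cannot be $Q_3$ and $Q_4$, since the characters of $e_3$ and $e_4$ would then be equal, whereas their product is $\chi$. So $L=\Q(\sqrt p)$ and Theorem~\ref{thm:WA} applies. The hypothesis $X(\A_\Q)\neq\emptyset$ is implicit in \cite{LS}, as without it every $X(\A_\Q)^\cuA$ is empty. The examples in \cite[\S6]{LS} show that one class can indeed obstruct the Hasse principle.
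\end{rema}

\end{document}
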